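# Relaxation to Equilibrium for a One-Dimensional Spin Glass with Long Range Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Glauber dynamics of the Ising chain with independent, centered, sub-Gaussian couplings of size $|i-j|^{-\alpha}$, for any $\alpha>1$. We prove that, at every temperature and for every boundary condition, a chain of $n$ spins almost surely has mixing time $\exp(O(\sqrt{\log n}))$. For Gaussian couplings this order is exact. For couplings $\pm|i-j|^{-\alpha}$ with $1<\alpha<2$ the bound improves to $\exp(O((\log n)^{1-\alpha/2}))$, which is exact at low temperature in zero field.

## 1. Introduction

The approach to equilibrium of disordered magnets is fairly well understood in two situations. One is that of finite range interactions in the one phase region, where the dynamics is slowed down only by rare, strongly coupled regions; see [20], [6]. The other is that of couplings of any range whose matrix has small norm; see [2], [10].

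Much less is known when the range is infinite and the temperature is low. The basic example is the chain of Kotliar, Anderson and Stein [13], with Hamiltonian
$$
-\sum_{i<j}\frac{g_{ij}}{|i-j|^{\alpha}}\,\sigma_i\sigma_j,\qquad \sigma_i=\pm1,
$$
where the $g_{ij}$ are independent and centered. It was predicted in [13] that there is a spin glass phase for $1/2<\alpha<1$ and none for $\alpha>1$. Khanin [12] proved that the Gibbs state is unique for $\alpha>3/2$. Campanino, Olivieri and van Enter [5] proved the absence of a phase transition for all $\alpha>1$ when the boundary condition is fixed independently of the disorder; see [17] for a discussion. The dynamical barriers of the model have been studied numerically in [15].

We ask whether $\alpha>1$ also excludes glassy *dynamics*. The results above do not answer this. The interaction across a point of the chain is of order one in a typical configuration, but for $\alpha<3/2$ its maximum over configurations is of order $n^{3/2-\alpha}$. The mixing time involves all initial configurations, including those adapted to the disorder, and these could be traps. As far as we know, the best available bounds at low temperature come from canonical paths [14], [3]. For the relaxation time they give $\exp(O(n^{3/2-\alpha}))$ if $\alpha<3/2$, and $n^{1+o(1)}$ if $\alpha>3/2$.

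We show that for all $\alpha>1$ and all temperatures the mixing time is $n^{o(1)}$, and we find the order of its logarithm. With Gaussian couplings it is $\sqrt{\log n}$, the barrier created by the strongest bond. With random signs, at low temperature and for $\alpha<2$, it is $(\log n)^{1-\alpha/2}$, the barrier created by the longest ferromagnetic stretch.

The main step is to control all boundary conditions at once. We take two copies of the system and consider the operation of exchanging them on a long block. In terms of these exchanges the model is a nearest neighbor chain with a small summable perturbation, so its random clusters are small. This is a block version of the representations in [9], [7]. It gives Gaussian concentration for *all* linear functions of the spins, hence for every boundary field. From this we derive a defective logarithmic Sobolev inequality and a weak Poincaré inequality. Combining two such inequalities, an idea found in [1], yields a polynomial bound. A coupling and the bisection method of [14], [4] then remove the polynomial factor.

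## 2. Notation and Results

Fix $\alpha>1$, $\beta>0$ and a deterministic field $(b_i)_{i\in\mathbb Z}$ with $\bar b\equiv\sup_i|b_i|<\infty$. The *couplings* $J_{ij}=J_{ji}$, $i<j$, are independent random variables with law $\mathbb P$ such that
$$
\mathbb E\,e^{\lambda J_{ij}}\le \exp\big(\tfrac12\lambda^2|i-j|^{-2\alpha}\big)\qquad\text{for all }\lambda\in\mathbb R. \tag{2.1}
$$
Almost surely $\sum_j|J_{ij}|<\infty$ for every $i$. In the *Gaussian model* the variables $|i-j|^\alpha J_{ij}$ are standard normal. In the *sign model* they are uniform on $\{-1,1\}$. We say that we are in the *bounded case* if $\alpha<2$ and $|J_{ij}|\le|i-j|^{-\alpha}$ for all $i\neq j$.

Let $\Lambda_n\equiv\{1,\dots,n\}$. For a finite interval $I\subset\mathbb Z$ and a *boundary condition* $\eta\in[-1,1]^{\mathbb Z\setminus I}$, the Gibbs measure on $\{-1,1\}^I$ is
$$
\mu_I^\eta(\sigma)\propto\exp\Big(\beta\sum_{i<j\in I}J_{ij}\sigma_i\sigma_j+\beta\sum_{i\in I,\,j\notin I}J_{ij}\sigma_i\eta_j+\sum_{i\in I}b_i\sigma_i\Big).
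$$
We write $\mu_I$ when $\eta=0$. Conditioning $\mu_I^\eta$ on the spins outside a subinterval gives a measure of the same family.

In the *Glauber dynamics* each spin is resampled at rate one from its conditional law given the others. With $\mu=\mu_I^\eta$, the Dirichlet form is
$$
\mathcal E(f)\equiv\sum_{i\in I}\mu(\operatorname{Var}_if).
$$
Here $\operatorname{Var}_A$ and $\operatorname{Ent}_A$ denote variance and entropy conditional on the spins outside $A$. The *relaxation time* and the *logarithmic Sobolev time* are the best constants in
$$
\operatorname{Var}f\le t_{\rm rel}\,\mathcal E(f),\qquad \operatorname{Ent}(f^2)\le t_{\rm LS}\,\mathcal E(f).
$$
The *mixing time* $t_{\rm mix}$ is the first time at which the total variation distance from $\mu$ is at most $1/4$ for every initial configuration. We recall (see [8]) that
$$
2t_{\rm rel}\le t_{\rm LS},\qquad t_{\rm rel}\log2\le t_{\rm mix}\le \tfrac14\,t_{\rm LS}\log\Big(8\log\frac1{\min_\sigma\mu(\sigma)}\Big). \tag{2.2}
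$$

For a parameter $\kappa\ge1$ put
$$
\tau\equiv\kappa^{2-\alpha}\ \text{ in the bounded case},\qquad \tau\equiv\kappa\ \text{ otherwise}.
$$
Our main result is the following.

**Theorem 2.1.** *There exist $K$ and $\kappa_0$, depending only on $\alpha,\beta,\bar b$, with the following property. For every $n$ and every $\kappa\ge\max\{\kappa_0,\sqrt{\log n}\}$, with probability at least $1-e^{-\kappa^2}$,*
$$
\max\{t_{\rm rel},t_{\rm LS},t_{\rm mix}\}\le e^{K\tau}
$$
*simultaneously for all intervals $I\subset\Lambda_n$ and all boundary conditions.*

Both values of $\tau$ are optimal.

**Theorem 2.2.** *Assume one of the following:*

*i) the model is Gaussian, $\alpha>1$, $\beta>0$, and $\gamma\equiv1/2$;*

*ii) the model is the sign model, $1<\alpha<2$, $b=0$, $\beta\ge\bar\beta(\alpha)$ for a suitable $\bar\beta(\alpha)$, and $\gamma\equiv1-\alpha/2$.*

*Then there exist $K_1,K_2>0$ such that almost surely, for all large $n$ and all $\eta$, each of the times $t_{\rm rel},t_{\rm LS},t_{\rm mix}$ of $\mu_{\Lambda_n}^\eta$ lies between $e^{K_1(\log n)^\gamma}$ and $e^{K_2(\log n)^\gamma}$.*

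Thus $n^{1+o(1)}$ single spin updates bring the chain to equilibrium at any temperature. This holds even if the initial configuration and the boundary condition are chosen with knowledge of the couplings.

**Remark 2.3.** The letter $K$ is used in statements and $C$ in proofs. Both depend only on $\alpha,\beta,\bar b$, and an unnumbered $C$ may change from line to line. In Sections 3–6, $n$ and $\kappa$ are as in Theorem 2.1, and $\kappa_0$ is enlarged finitely many times. We use freely that $n\le e^{\kappa^2}$, that $1\le\tau\le\kappa$, and that $e^{\varepsilon\tau}$ exceeds any fixed power of $\kappa$ when $\kappa$ is large.

## 3. Proof of Main Result

Here we deduce Theorem 2.1 from three propositions. The first contains everything we need to know about the disorder. The other two are deterministic consequences of it.

For a probability $\pi$ on a finite set and a function $X$, define the Orlicz seminorm
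$$
\|X\|_\pi\equiv\inf\big\{a>0:\ \pi(e^{X^2/a^2})\le e^{\kappa^2}\big\}.
$$
Let $H(\nu|\pi)$ denote relative entropy. The following facts are proved in the appendix.

**Lemma 3.1.**

*i) $\|\cdot\|_\pi$ is a seminorm, conditional expectations do not increase it, and $\|X\|_\pi\le\sup|X|/\kappa$. If $\pi(e^{X^2/a^2})\le e^{M\kappa^2}$ with $M\ge1$, then $\|X\|_\pi\le a\sqrt M$.*

*ii) $\nu(|X|)\le\|X\|_\pi\big(\kappa+\sqrt{H(\nu|\pi)}\big)$ for every probability $\nu\ll\pi$.*

*iii) $\log\pi(e^X)\le\kappa\|X\|_\pi+\|X\|_\pi^2/4$.*

*iv) $\pi(|X|>2\kappa\|X\|_\pi)\le e^{-3\kappa^2}$.*

*v) If $\|X\|_\pi\le\kappa/5$ and $\pi'\propto e^X\pi$, then $\|Y\|_{\pi'}\le\sqrt2\,\|Y\|_\pi$ for every $Y$.*

For $\xi\in[-1,1]^{\mathbb Z\setminus I}$ and for adjacent intervals $I_1,I_2$ define
$$
B_I^\xi(\sigma)\equiv\beta\sum_{i\in I,\,j\notin I}J_{ij}\big(\sigma_i-\mu_I(\sigma_i)\big)\xi_j,\qquad
V_{I_1,I_2}(\sigma)\equiv\beta\sum_{i\in I_1,\,j\in I_2}J_{ij}\sigma_i\sigma_j .
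$$
Notice that $\mu_I^\eta\propto e^{B_I^\eta}\mu_I$.

**Proposition 3.2.** *There exists $K_0$ such that, with probability at least $1-e^{-\kappa^2}$, the following hold for all intervals contained in $\Lambda_n$:*

*a) $\sum_{j\in\mathbb Z}|J_{ij}|\le K_0\tau$ for every $i\in\Lambda_n$;*

*b) $\|V_{I_1,I_2}\|_{\mu_{I_1}\otimes\mu_{I_2}}\le K_0\tau/\kappa$;*

*c) $\|B_I^\xi\|_{\mu_I}\le K_0\tau/\kappa$ for every $\xi$;*

*d) $\|B_I^\xi\|_{\mu_I}\le K_0D^{-(\alpha-1)/2}$ for every $D\geq1$ and every $\xi$ that vanishes at all sites within distance $D$ of $I$.*

This is proved in Section 4. We call the disorder *regular* if a)–d) hold.

Let $\mathcal P(r)$ and $\mathcal L(r)$ be the suprema of $t_{\rm rel}$ and $t_{\rm LS}$ over all intervals $I\subset\Lambda_n$ with $|I|\le r$ and all boundary conditions. For regular disorder, the field $h$ acting on any one spin satisfies $|h|\le C\tau$. A single spin has $t_{\rm LS}=2h/\tanh h\le2+2|h|$ (see [8]). Hence
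$$
\mathcal L(1)\le C\tau,\qquad\text{and every one-site conditional probability is at least }e^{-C\tau}. \tag{3.1}
$$

**Proposition 3.3.** *There exists $K$ such that, for regular disorder and every integer $r\ge1$,*
$$
\mathcal L(2r)\le(1+\tau\kappa^{-2})\,\mathcal L(r)+K\tau\,\mathcal P(2r), \tag{3.2}
$$
$$
\mathcal L(r)\le r\,e^{K\tau}. \tag{3.3}
$$

**Proposition 3.4.** *There exist $K$ and a positive integer $L\le e^{K\tau}$ such that the following holds for regular disorder. Let $I=[x,y]\subset\Lambda_n$ with $y\ge x+L$, and let $\eta,\eta'$ agree to the right of $y$. Then the marginals of $\mu_I^\eta$ and $\mu_I^{\eta'}$ on $[x+L,y]$ are at total variation distance at most $\kappa^{-4}$.*

These are proved in Sections 5 and 6.

*Proof of Theorem 2.1.* Assume that the disorder is regular. Put $q\equiv\lceil\kappa^2\rceil$ and $r_0\equiv8qL\le e^{C\tau}$. By (3.3) and (2.2), $\mathcal P(r_0)\le e^{C\tau}$.

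Let $I=[x,y]\subset\Lambda_n$ have $r>r_0$ sites and let $\mu=\mu_I^\eta$. After removing $\lceil r/4\rceil$ sites from each end of $I$, there is still room for $q$ disjoint intervals of length $L$. Let $[z,z+L-1]$ be one of them, and set
$$
I'\equiv[x,z+L-1],\qquad I''\equiv[z,y].
$$
Both have at most $3r/4$ sites. Let $\Pi'$ and $\Pi''$ be the conditional expectations given the spins outside $I'$ and outside $I''$.

A function $g$ in the range of $\Pi'$ depends only on the spins in $[z+L,y]$. Proposition 3.4, applied to $I''$, gives
$$
\operatorname{osc}(\Pi'\Pi''g)\le\operatorname{osc}(\Pi''g)\le\kappa^{-4}\operatorname{osc}(g).
$$
So, on functions of mean zero, all eigenvalues of $\Pi'\Pi''\Pi'$ are at most $\kappa^{-4}$, that is, $\|\Pi''\Pi'\|\le\kappa^{-2}$. Two orthogonal projections satisfy $\|\Pi'+\Pi''\|\le1+\|\Pi''\Pi'\|$. Therefore
$$
(1-\kappa^{-2})\operatorname{Var}f\le\mu(\operatorname{Var}_{I'}f)+\mu(\operatorname{Var}_{I''}f)
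\le\mathcal P(3r/4)\Big[\mathcal E(f)+\sum_{i\in I'\cap I''}\mu(\operatorname{Var}_if)\Big].
$$
Averaging over the $q$ disjoint overlaps replaces the bracket by at most $(1+1/q)\mathcal E(f)$. Thus, for all real $r>r_0$,
$$
\mathcal P(r)\le\max\big\{\mathcal P(r_0),\ (1+3\kappa^{-2})\,\mathcal P(3r/4)\big\}.
$$
At most $4\kappa^2$ iterations lead from $n$ to $r_0$, so $\mathcal P(n)\le e^{12}\mathcal P(r_0)\le e^{C\tau}$.

Now iterate (3.2) $k\equiv\lceil\log_2n\rceil\le2\kappa^2$ times. By (3.1),
$$
\mathcal L(n)\le(1+\tau\kappa^{-2})^k\big[\mathcal L(1)+Ck\tau\,\mathcal P(n)\big]\le e^{C\tau}.
$$
Finally (3.1) gives $\min\mu\ge e^{-Cn\tau}$. Hence (2.2) gives $t_{\rm mix}\le C\kappa^2\mathcal L(n)\le e^{C\tau}$. ∎

## 4. The Block Clusters

In this section we prove Proposition 3.2. The difficulty lies in c) and d). A union bound over $\xi$ is too costly, so we construct random clusters that do not depend on $\xi$ and that control every linear function of the spins.

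We often use that
$$
\mathbb E\,e^{\lambda Z}\le e^{\lambda^2v/2}\ \text{ for all }\lambda\quad\Longrightarrow\quad \mathbb EZ^2\le v,\qquad \mathbb E\,e^{Z^2/4v}\le\sqrt2 . \tag{4.1}
$$
The second bound follows by integrating over a centered Gaussian $\lambda$ of variance $1/2v$.

Fix an interval $I$ and an integer $\ell$. Cut $I$ into consecutive *blocks* $Q_1,Q_2,\dots$ of length $\ell$, the last one possibly shorter. An *edge* is a pair $e=\{p,q\}$ of distinct blocks. It is *short* if $|p-q|=1$ and *long* otherwise. Put
$$
V_e(\sigma)\equiv\beta\sum_{i\in Q_p,\,j\in Q_q}J_{ij}\sigma_i\sigma_j,\qquad v_e\equiv\beta^2\sum_{i\in Q_p,\,j\in Q_q}|i-j|^{-2\alpha}.
$$
At most $r$ pairs at distance $r$ straddle a given point. Hence
$$
v_e\le v_*\equiv\beta^2\sum_{r\ge1}r^{1-2\alpha}<\infty,\qquad\text{and}\qquad v_e\le C\ell^{2-2\alpha}|p-q|^{-2\alpha}\ \text{ for long }e. \tag{4.2}
$$

Let $\sigma,\sigma'$ be independent with law $\mu_I$, and set
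$$
u\equiv\frac{\sigma-\sigma'}2,\qquad w\equiv\frac{\sigma+\sigma'}2,\qquad U_e\equiv2V_e(u).
$$
Given $\sigma,\sigma'$, declare each edge *open* independently with probability $1-e^{-2U_e^+}$, where $U^+\equiv\max\{U,0\}$. Let $\omega$ be the set of open edges. Let $\mathbf P$ and $\mathbf E$ refer to the law of $(\sigma,\sigma',\omega)$ for fixed couplings. A *cluster* $\mathcal C$ is a connected component of blocks, and $|\mathcal C|$ is its number of blocks.

Since $V_e(\sigma)+V_e(\sigma')=2V_e(w)+U_e$, we have
$$
\mathbf P(\sigma,\sigma',\omega)=\Psi(\sigma,\sigma')\prod_{e\in\omega}2\sinh U_e^+\prod_{e\notin\omega}e^{-|U_e|},
$$
where $\Psi$ does not change when $\sigma$ and $\sigma'$ are exchanged on a block. Such an exchange reverses the sign of $u$ on that block. If it is done on a whole cluster, it preserves $U_e$ for open edges and $|U_e|$ for all edges. Therefore:

$$
\text{given }\omega,\text{ the law of }u\text{ is invariant under a change of sign on any cluster.} \tag{4.3}
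$$

**Lemma 4.1.** *There exist $c>0$, independent of $\ell$ and $I$, and numbers $\varepsilon_\ell\to0$, independent of $I$, such that for every set $F$ of edges*
$$
\mathbb E\,\mathbf P(F\subset\omega)\le\prod_{e\in F}\rho_e,\qquad
\rho_e\equiv\begin{cases}e^{-3c}&\text{if }e\text{ is short},\\ \varepsilon_\ell\,|p-q|^{-(1+\alpha)/2}&\text{if }e=\{p,q\}\text{ is long}.\end{cases}
$$

*Proof.* **Step 1: decoupling.** Let $\hat\mu$ be the measure $\mu_I$ with the terms $V_e$, $e\in F$, removed. It does not depend on the couplings in these terms. By Jensen's inequality,
$$
\mu_I(\sigma)\mu_I(\sigma')\le\hat\mu(\sigma)\hat\mu(\sigma')\prod_{e\in F}e^{Y_e},\qquad Y_e\equiv V_e(\sigma)+V_e(\sigma')-2\hat\mu(V_e).
$$
Fix $\sigma,\sigma'$ and all the other couplings. Then the pairs $(U_e,Y_e)$, $e\in F$, are independent. Moreover $U_e$ and $Y_e$ are linear forms in the variables $\beta J_{ij}$ of $e$, with coefficients bounded by $2$ and $4$ respectively. By (2.1), (4.1) and the Cauchy–Schwarz inequality,
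$$
\mathbb E\big[2|U_e|e^{Y_e}\big]\le4\sqrt{v_e}\,e^{16v_*},\qquad
\mathbb E\big[e^{U_e^++Y_e}\big]\le\mathbb E\big[e^{Y_e}+e^{U_e+Y_e}\big]\le A\equiv2e^{18v_*}.
$$
Consequently
$$
\mathbb E\mathbf E\prod_{e\in F}2|U_e|\le\prod_{e\in F}4\sqrt{v_e}\,e^{16v_*},\qquad \mathbb E\mathbf E\prod_{e\in F}e^{U_e^+}\le A^{|F|}. \tag{4.4}
$$

**Step 2: edges of one kind.** If all edges of $F$ are long, use $1-e^{-2U^+}\le2|U|$ with (4.2) and (4.4). This gives
$$
\mathbb E\mathbf P(F\subset\omega)\le\prod_{\{p,q\}\in F}C\ell^{1-\alpha}|p-q|^{-\alpha}.
$$
For short edges put $x_0\equiv1+\log A$ and $\theta\equiv e^{-2x_0}/x_0\in(0,1)$. Then $1-e^{-2x}\le e^{\theta(x-x_0)}$ for all $x\ge0$. This is clear for $x\geq x_0$, and for $x\le x_0$ the left side is at most $\exp(-e^{-2x_0})=e^{-\theta x_0}$. By Jensen's inequality and (4.4),
$$
\mathbb E\mathbf P(F\subset\omega)\le e^{-\theta x_0|F|}A^{\theta|F|}=e^{-\theta|F|}.
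$$

**Step 3: general $F$.** The probability is at most the minimum of the two bounds of Step 2, applied to the long part and to the short part of $F$. Take their geometric mean, with weight $(1+\alpha)/2\alpha<1$ on the long part. ∎

Put $M\equiv e^{3c}\sum_{k\ge1}ke^{-ck}$. Since $(1+\alpha)/2>1$, we may fix $\ell$ once and for all so that
$$
\sup_p\sum_{q:\,|p-q|\ge2}\rho_{\{p,q\}}\le c/M. \tag{4.5}
$$
For an interval $W\subset I$ let $s\equiv(2/c)\log(M|W|)$. Let $N_W$ be the total number of blocks in those clusters that meet $W$ and have more than $s$ blocks.

**Lemma 4.2.** $\mathbb E\mathbf E\,e^{cN_W/2}\le e$.

*Proof.* Give a tree $T$ on $|T|$ blocks the weight $e^{c|T|}\prod_{e\in T}\rho_e$. Let $G_j$ be the supremum over $p$ of the total weight of trees that contain $p$ and have at most $j$ long edges. Put $G_{-1}\equiv0$.

The blocks joined to $p$ by short edges of $T$ form a run of $k$ consecutive blocks, for which there are at most $k$ choices. The rest of $T$ consists of subtrees with fewer long edges, each attached to the run by a long edge. By (4.5),
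$$
G_j\le\sum_{k\ge1}k\,e^{-3c(k-1)}e^{ck}\exp\big(kcG_{j-1}/M\big).
$$
If $G_{j-1}\le M$, the right side is at most $M$. Hence $G_j\le M$ for all $j$.

In each cluster counted by $N_W$ choose a spanning tree, rooted at a block that meets $W$. This shows that $e^{cN_W/2}$ is at most the sum of
$$
\prod_Te^{c|T|/2}\,\mathbf 1(\text{all edges of }T\text{ are open})
$$
over all families, possibly empty, of disjoint trees with more than $s$ blocks and with roots meeting $W$. There are at most $|W|$ possible roots. By Lemma 4.1,
$$
\mathbb E\mathbf E\,e^{cN_W/2}\le\big(1+Me^{-cs/2}\big)^{|W|}\le e.\qquad∎
$$

**Lemma 4.3.** *There exists $K$ such that, with probability at least $1-e^{1-3\kappa^2}$,*
$$
\Big\|\sum_{i\in W}h_i\big(\sigma_i-\mu_I(\sigma_i)\big)\Big\|_{\mu_I}\le K\sqrt{\log(2|W|)}\;|h|_2
$$
*for all intervals $W\subset I\subset\Lambda_n$ and all $h\in\mathbb R^W$.*

*Proof.* There are at most $n^4\le e^{4\kappa^2}$ pairs $(W,I)$. By Lemma 4.2 and Markov's inequality, with the stated probability all of them satisfy $\mathbf E\,e^{cN_W/2}\le e^{7\kappa^2}$. This event does not involve $h$.

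Let $|h|_2=1$ and extend $h$ by zero outside $W$. For a cluster $\mathcal C$ let $a_{\mathcal C}$ be the sum of $h_iu_i$ over its sites. Write $\sum_ih_iu_i=X_1+X_2$, where $X_1$ is the sum of the $a_{\mathcal C}$ with $|\mathcal C|\le s$.

By the Cauchy–Schwarz inequality,
$$
X_2^2\le\ell N_W,\qquad\sum_{|\mathcal C|\le s}a_{\mathcal C}^2\le\ell s .
$$
The first bound and Lemma 3.1 i) give $\|X_2\|_{\mathbf P}\le C$. By (4.3), multiplying the $a_{\mathcal C}$ by independent uniform signs does not change the law of $X_1$. The second bound then gives $\mathbf E\,e^{\lambda X_1}\le e^{\lambda^2\ell s/2}$, and (4.1) gives $\|X_1\|_{\mathbf P}\le2\sqrt{\ell s}$.

To conclude, observe that $\sum_ih_i(\sigma_i-\mu_I(\sigma_i))=2\,\mathbf E(X_1+X_2\mid\sigma)$. ∎

*Proof of Proposition 3.2.* Each event used below fails with probability at most $Ce^{-3\kappa^2}$, which is enough for large $\kappa$.

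**Step 1: proof of a).** In the bounded case there is nothing to prove. In general let $S_i\equiv\sum_j|J_{ij}|$ and $\Sigma\equiv\sum_{j\ne0}|j|^{-\alpha}$. Convexity and (4.1) give $\mathbb E\exp(S_i^2/4\Sigma^2)\le\sqrt2$. So $S_i\le4\Sigma\kappa$ for all $i\in\Lambda_n$, except with probability $\sqrt2\,ne^{-4\kappa^2}$.

**Step 2: proof of b).** Let $R\equiv\kappa$ in the bounded case and $R\equiv0$ otherwise. Write $V_{I_1,I_2}=V'+V''$, where $V'$ contains the pairs with $|i-j|\le R$. Then $\sup|V'|\le\beta\sum_{r\le R}r^{1-\alpha}\le C\tau$.

For fixed $\sigma$, the variable $V''(\sigma)$ satisfies the hypothesis of (4.1) with
$$
v=\beta^2\sum_{r>R}r^{1-2\alpha}\le C(\tau/\kappa)^2.
$$
It is independent of $\pi\equiv\mu_{I_1}\otimes\mu_{I_2}$, so $\mathbb E\,\pi(e^{(V'')^2/4v})\le\sqrt2$. By Markov's inequality and a union bound over at most $n^3$ choices of $I_1,I_2$, we may assume that $\pi(e^{(V'')^2/4v})\le e^{6\kappa^2}$ for all of them. Lemma 3.1 i) gives b).

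**Step 3: the couplings at scale $2^k$.** We use the following bound [19, Theorem 4.4.5]. If an $N\times N$ matrix has independent entries satisfying the hypothesis of (4.1), then its operator norm is at most $C\sqrt v(\sqrt N+t)$ with probability at least $1-2e^{-t^2}$.

For $0\le x\le n$ and $k\ge0$, let $J^{x,k}$ be the matrix with entries
$$
J_{ij}\,\mathbf 1(2^k\le j-i<2^{k+1}),\qquad x-2^{k+1}<i\le x<j\le x+2^{k+1}.
$$
Take $t=2\kappa+2^{k/2}$ and sum over $x$ and $k$. We may then assume that
$$
\|J^{x,k}\|_{\rm op}\le C2^{-k\alpha}(2^{k/2}+\kappa)\qquad\text{for all }x,k. \tag{4.6}
$$
We also assume the conclusion of Lemma 4.3.

**Step 4: proof of c) and d).** By the triangle inequality we may suppose that $\xi$ is supported on one side of $I$. Write $B_I^\xi=\sum_{k\ge0}B_k$, where $B_k$ contains the pairs with $2^k\le|i-j|<2^{k+1}$. Then $B_k=\sum_ih_i^k(\sigma_i-\mu_I(\sigma_i))$, with $h^k$ supported on at most $2^{k+1}$ sites at one end of $I$. By (4.6),
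$$
|h^k|_2\le C2^{k(1/2-\alpha)}(2^{k/2}+\kappa).
$$
If $2^k\le\kappa^2$, then $\sup|B_k|\le C2^{k/2}|h^k|_2\le C\kappa2^{k(1-\alpha)}$. If $2^k>\kappa^2$, then $|h^k|_2\le C2^{k(1-\alpha)}$ and we use Lemma 4.3. Hence
$$
\|B_k\|_{\mu_I}\le\begin{cases}C2^{-k(\alpha-1)}&\text{if }2^k\le\kappa^2,\\ C\sqrt{k+1}\,2^{-k(\alpha-1)}\le C2^{-k(\alpha-1)/2}&\text{if }2^k>\kappa^2.\end{cases} \tag{4.7}
$$
Summing over $k$ gives c) when $\tau=\kappa$. It also gives d), because there $B_k=0$ unless $2^{k+1}>D$.

In the bounded case $\sup|B_k|\le C2^{k(2-\alpha)}$, so the terms with $2^k\le\kappa$ have total seminorm at most $C\tau/\kappa$. By (4.7) the remaining terms contribute at most $C\kappa^{1-\alpha}=C\tau/\kappa$. ∎

## 5. A Polynomial Bound

In this section we prove Proposition 3.3, assuming that the disorder is regular. We first show that entropy factorizes over two halves of an interval, up to an additive defect of order $\tau$. We then prove a Poincaré inequality with an error of order $\kappa^{-2}$ times the entropy. Since $\tau\kappa^{-2}$ is small, the two errors can be removed together.

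Let $I\subset\Lambda_n$ be the union of adjacent intervals $I_1,I_2$. Put $\mu\equiv\mu_I^\eta$ and $\pi\equiv\mu_{I_1}\otimes\mu_{I_2}$, and extend $\eta$ by zero on $I$. Then
$$
\mu\propto e^X\pi,\qquad X\equiv V_{I_1,I_2}+B_{I_1}^\eta+B_{I_2}^\eta,\qquad\|X\|_\pi\le A\equiv3K_0\tau/\kappa. \tag{5.1}
$$

**Lemma 5.1.** *There exists $K$ such that for every $f$*
$$
\operatorname{Ent}(f^2)\le(1+\tau\kappa^{-2})\big[\mu(\operatorname{Ent}_{I_1}f^2)+\mu(\operatorname{Ent}_{I_2}f^2)\big]+K\tau\,\mu(f^2).
$$

*Proof.* Assume $\mu(f^2)=1$ and let $\nu\equiv f^2\mu$. For $k=1,2$, let $\nu_k,\mu_k,\pi_k$ be the conditional laws of the spins in $I_k$ given the other spins. The bracket in the statement equals
$$
F\equiv\sum_k\nu\big(H(\nu_k|\mu_k)\big).
$$
Let $S\equiv H(\nu|\pi)$. Since $\pi$ is a product measure, $S\le\sum_k\nu(H(\nu_k|\pi_k))$. By Jensen's inequality,
$$
\log(\mu_k/\pi_k)=X-\log\pi_k(e^X)\le X-\pi_k(X),
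$$
and $\|X-\pi_k(X)\|_\pi\le2A$. Thus Lemma 3.1 ii) gives
$$
S\le F+4A(\kappa+\sqrt S),\qquad\text{whence}\qquad\sqrt S\le4A+\sqrt F+2\sqrt{A\kappa}.
$$
Using Lemma 3.1 ii) and iii), together with $A\le C$ and $A\kappa\le C\tau$, we obtain
$$
H(\nu|\mu)=S-\nu(X)+\log\pi(e^X)\le F+5A(\kappa+\sqrt S)+A\kappa+\frac{A^2}4\le F+5A\sqrt F+C\tau .
$$
Finally $5A\sqrt F\le\tau\kappa^{-2}F+25A^2\kappa^2/4\tau\le\tau\kappa^{-2}F+C\tau$. ∎

**Lemma 5.2.** *There exists $K$ such that for every $f$*
$$
\operatorname{Var}f\le|I|\,e^{K\tau}\mathcal E(f)+2\kappa^{-2}\big[\operatorname{Ent}(f^2)+\mu(f^2)\big].
$$

*Proof.* Let $I=[x,y]$ and let $\sigma,\sigma'$ be independent with law $\mu$. Let $(\zeta^k,\tilde\zeta^k)$ be obtained from $(\sigma,\sigma')$ by exchanging the spins at all sites $i\le k$. Thus $\zeta^{x-1}=\sigma$ and $\zeta^y=\sigma'$. The map $(\sigma,\sigma')\mapsto(\zeta^k,\tilde\zeta^k)$ is a bijection, and
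$$
\mu(\sigma)\mu(\sigma')=e^{\Delta_k}\mu(\zeta^k)\mu(\tilde\zeta^k),\qquad
\Delta_k\equiv\beta\sum_{x\le i\le k<j\le y}J_{ij}(\sigma_i-\sigma_i')(\sigma_j-\sigma_j'). \tag{5.2}
$$

We have $\Delta_y=0$. For $x\le k<y$, apply (5.1) with $I_1=[x,k]$. Under $\pi\otimes\pi$, the function $\Delta_k$ is a signed sum of four terms, each distributed as $V_{I_1,I_2}$ under $\pi$. So $\|\Delta_k\|_{\pi\otimes\pi}\le4K_0\tau/\kappa$.

The measure $\mu\otimes\mu$ is $\pi\otimes\pi$ tilted by $X(\sigma)+X(\sigma')$, whose seminorm is at most $2A\le\kappa/5$. Lemma 3.1 v) gives $\|\Delta_k\|_{\mu\otimes\mu}\le6K_0\tau/\kappa$. By Lemma 3.1 iv), the event
$$
G\equiv\big\{\max_k|\Delta_k|\le12K_0\tau\big\}
$$
satisfies $\mu\otimes\mu(G^c)\le ne^{-3\kappa^2}\le e^{-2\kappa^2}$. It is symmetric in $\sigma$ and $\sigma'$, so
$$
\operatorname{Var}f\le\tfrac12\,\mu\otimes\mu\big((f(\sigma)-f(\sigma'))^2\mathbf 1_G\big)+2\,\mu\otimes\mu\big(f(\sigma)^2\mathbf 1_{G^c}\big). \tag{5.3}
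$$

Let $\nabla_kf$ be the change of $f$ when the spin at $k$ is flipped. Since $\zeta^{k-1}$ and $\zeta^k$ differ at most at $k$,
$$
(f(\sigma)-f(\sigma'))^2\le|I|\sum_{k\in I}(\nabla_kf)^2(\zeta^k).
$$
By (5.2) and (3.1), the first term of (5.3) is at most
$$
|I|\,e^{12K_0\tau}\sum_k\mu\big((\nabla_kf)^2\big)\le|I|\,e^{C\tau}\mathcal E(f).
$$
For the second term, the entropy inequality gives
$$
\kappa^2\,\mu\otimes\mu\big(f(\sigma)^2\mathbf 1_{G^c}\big)\le\operatorname{Ent}(f^2)+\mu(f^2)\log\big(1+e^{\kappa^2}e^{-2\kappa^2}\big)\le\operatorname{Ent}(f^2)+\mu(f^2).\qquad∎
$$

*Proof of Proposition 3.3.* Intervals with one site satisfy all the bounds below trivially. Let $2\le|I|\le2r$, and split $I$ into two intervals with at most $r$ sites each. Put $\bar f\equiv f-\mu(f)$. By Lemma 5.1,
$$
\operatorname{Ent}(\bar f^2)\le(1+\tau\kappa^{-2})\mathcal L(r)\,\mathcal E(f)+C\tau\operatorname{Var}f. \tag{5.4}
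$$
Rothaus' inequality [18] states that $\operatorname{Ent}(f^2)\le\operatorname{Ent}(\bar f^2)+2\operatorname{Var}f$. Together with (5.4) it gives (3.2).

Next apply Lemma 5.2 to $\bar f$ and insert (5.4). The coefficient of $\operatorname{Var}f$ on the right side is $2\kappa^{-2}(C\tau+1)\le1/2$. Hence
$$
\mathcal P(2r)\le re^{C\tau}+8\kappa^{-2}\mathcal L(r).
$$
Substituting this in (3.2), we get for large $\kappa$
$$
\mathcal L(2r)\le\tfrac32\,\mathcal L(r)+re^{C_1\tau},
$$
with $C_1$ independent of $r$. By (3.1) we may also assume $\mathcal L(1)\le e^{C_1\tau}$. Induction gives $\mathcal L(2^k)\le2^{k+1}e^{C_1\tau}$, and (3.3) follows. ∎

## 6. The Coupling

In this section we prove Proposition 3.4, again for regular disorder. We reveal two configurations from left to right. Whatever has been revealed, they have a fair chance to agree on the next stretch of sites. Once they agree on a long stretch, the earlier disagreements hardly matter.

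Put $D\equiv\lceil e^\tau\rceil$.

**Lemma 6.1.** *There exists $K_1\geq1$ such that, for every interval $I\subset\Lambda_n$ and all $\eta,\eta'$,*
$$
\|\mu_I^\eta-\mu_I^{\eta'}\|_{\rm TV}\le1-e^{-K_1\tau}.
$$
*If $\eta$ and $\eta'$ agree at all sites within distance $D$ of $I$, this distance is at most $\kappa^{-4}/2$.*

*Proof.* Let $\xi\equiv(\eta'-\eta)/2$ and $Y\equiv2B_I^\xi$, so that $\mu_I^{\eta'}\propto e^Y\mu_I^\eta$. By Proposition 3.2 c) for $\eta$ and Lemma 3.1 v),
$$
a\equiv\|Y\|_{\mu_I^\eta}\le2\sqrt2\,\|B_I^\xi\|_{\mu_I}.
$$
By Lemma 3.1 ii) and iii),
$$
H\equiv H(\mu_I^\eta|\mu_I^{\eta'})=\log\mu_I^\eta(e^Y)-\mu_I^\eta(Y)\le2\kappa a+a^2/4 .
$$
Proposition 3.2 c) gives $H\le C\tau$. The first claim follows from the Bretagnolle–Huber inequality, which bounds the total variation distance by $1-e^{-H}/2$.

Under the additional assumption, Proposition 3.2 d) gives $H\le C\kappa e^{-\tau(\alpha-1)/2}$. The second claim follows from Pinsker's bound $\sqrt{H/2}$. ∎

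*Proof of Proposition 3.4.* Let $N\equiv\lceil e^{2K_1\tau}\rceil$ and $L\equiv ND$. Cut $[x,x+L-1]$ into $N$ consecutive stretches of length $D$, and sample the two configurations on them in order.

Given the first $j-1$ stretches, the two conditional laws are Gibbs measures on $[x+(j-1)D,y]$ with two boundary conditions. Couple their marginals on the $j$-th stretch optimally. By Lemma 6.1 the configurations agree on this stretch with conditional probability at least $e^{-K_1\tau}$.

Suppose that this first happens at step $j$. The two boundary conditions for $[x+jD,y]$ then agree at all sites within distance $D$ of this interval. We sample all the remaining spins with an optimal coupling. By Lemma 6.1 they all agree, except with probability $\kappa^{-4}/2$.

If none of the $N$ steps succeeds, we sample the remaining spins independently. This has probability at most $(1-e^{-K_1\tau})^N\le\kappa^{-4}/2$. ∎

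## 7. The Lower Bounds

In this section we prove Theorem 2.2. The upper bounds follow from Theorem 2.1 with $\kappa=\sqrt{2\log n}$ and the Borel–Cantelli lemma. By (2.2) it remains to bound $t_{\rm rel}$ from below.

For each $k$ we find a slow region inside $\Lambda_N$, $N\equiv2^k$, except on an event whose probability is summable in $k$. The same region serves for all $n\in[N,2N)$ and all $\eta$. We write $\mu\equiv\mu_{\Lambda_n}^\eta$.

*Proof of Theorem 2.2 i).* Let $x$ be the odd site of $\Lambda_N$ that maximizes $J_{x,x+1}$. For large $N$,
$$
\mathbb P\big(J_{x,x+1}<\sqrt{\log N}\big)\le(1-N^{-2/3})^{N/2}.
$$
Let $S\equiv\sum_{j\ne x,x+1}(|J_{xj}|+|J_{x+1,j}|)$. The couplings in this sum play no role in the choice of $x$, so $\mathbb ES^4\le C$ by Minkowski's inequality. Hence $S\le\frac14\sqrt{\log N}$, except with probability $C/k^2$.

Put $U\equiv\beta S+2\bar b$. The field acting on $\sigma_x$ has absolute value at least $\beta J_{x,x+1}-U$, so
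$$
\mathcal E(\sigma_x)\le4e^{-2\beta J_{x,x+1}+2U}.
$$
Flipping both $\sigma_x$ and $\sigma_{x+1}$ changes $\mu$ by a factor at most $e^{2U}$. So $\operatorname{Var}\sigma_x\ge\cosh^{-2}U\ge e^{-2U}$. Therefore
$$
t_{\rm rel}\ge\tfrac14e^{2\beta J_{x,x+1}-4U}\ge\tfrac14e^{\beta\sqrt{\log N}-8\bar b}.\qquad∎
$$

*Proof of Theorem 2.2 ii).* Let $\ell$ be the largest power of two with $\ell^2\le k$, and cut $\Lambda_N$ into $N/\ell$ intervals of length $\ell$. In each of them, all internal couplings are positive with probability at least $2^{-\ell^2/2}\ge N^{-1/2}$. So there is such an interval, except with probability $e^{-\sqrt N/\ell}$. Let $Q$ be the first one. The couplings between $Q$ and its complement play no role in this choice.

We claim that, except with probability $2^{-\ell}$,
$$
\Gamma\equiv\max_{\sigma\in\{-1,1\}^Q}\sum_{j\notin Q}\Big|\sum_{i\in Q}J_{ij}\sigma_i\Big|=o(\ell^{2-\alpha}). \tag{7.1}
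$$
Let $R\equiv\ell/\log\ell$. The pairs with $|i-j|\le R$ contribute at most $CR^{2-\alpha}$. For fixed $\sigma$, let $\Gamma'(\sigma)$ be the sum in (7.1) restricted to the other pairs. Bounding each term by its standard deviation,
$$
\mathbb E\,\Gamma'(\sigma)\le C\sum_{d\le\ell}d^{1/2-\alpha}+C\sqrt\ell\sum_{d>\ell}d^{-\alpha}=o(\ell^{2-\alpha}).
$$
Changing one sign changes $\Gamma'(\sigma)$ by at most $2|i-j|^{-\alpha}$, and the squares of these numbers add up to at most $CR^{2-2\alpha}$. By the bounded differences inequality, $\Gamma'(\sigma)$ exceeds its mean by more than $C\sqrt\ell\,R^{1-\alpha}=o(\ell^{2-\alpha})$ with probability at most $4^{-\ell}$. A union bound over $\sigma$ proves (7.1). Since $\ell\ge\sqrt k/2$, the exceptional probabilities are summable in $k$.

Let $\nu_\ell$ be the ferromagnetic measure of Lemma A.1 on $Q$, and put $m\equiv\sum_{i\in Q}\sigma_i$. The marginal of $\mu$ on $Q$ has density between $e^{-2\beta\Gamma}$ and $e^{2\beta\Gamma}$ with respect to $\nu_\ell$. Take $f\equiv\mathbf 1(m>0)$. By Lemma A.1 and the symmetry of $\nu_\ell$, for large $\ell$,
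$$
\operatorname{Var}f\ge\tfrac1{16}e^{-4\beta\Gamma},\qquad\mathcal E(f)\le\ell\,\mu(|m|\le2)\le\ell\,e^{2\beta\Gamma-\ell^{2-\alpha}/16}.
$$
By (7.1), $t_{\rm rel}\ge e^{\ell^{2-\alpha}/20}$ for large $k$. Since $\ell\ge\frac12\sqrt{\log n}$ for large $n$, the proof is complete. ∎

## A. Appendix

*Proof of Lemma 3.1.* Part i) follows from the convexity of $x\mapsto e^{x^2}$ and the concavity of $y\mapsto y^{1/M}$. Let $a\equiv\|X\|_\pi$, which we may assume positive.

The entropy inequality gives $\nu(X^2)\le a^2(H(\nu|\pi)+\kappa^2)$, which implies ii). Part iii) follows from ii), because
$$
\log\pi(e^X)=\sup_\nu\big[\nu(X)-H(\nu|\pi)\big]\le\sup_{H\ge0}\big[a\kappa+a\sqrt H-H\big].
$$
Part iv) is Markov's inequality.

For v), let $a'\equiv\|Y\|_\pi>0$. By the Cauchy–Schwarz and Jensen inequalities, and by ii) and iii),
$$
\pi'\big(e^{Y^2/2a'^2}\big)\le\pi\big(e^{Y^2/a'^2}\big)^{1/2}\pi(e^{2X})^{1/2}e^{-\pi(X)}\le\exp\Big(\frac{\kappa^2}2+2\kappa a+\frac{a^2}2\Big)\le e^{\kappa^2}.\qquad∎
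$$

The next estimate uses a multiscale merging of clusters, in the spirit of [16].

**Lemma A.1.** *Let $1<\alpha<2$. There exists $\bar\beta(\alpha)$ such that, for $\beta\ge\bar\beta(\alpha)$ and $\ell=2^k$, the measure $\nu_\ell(\sigma)\propto\exp\big(\beta\sum_{1\le i<j\le\ell}|i-j|^{-\alpha}\sigma_i\sigma_j\big)$ satisfies*
$$
\nu_\ell\Big(\Big|\sum_i\sigma_i\Big|<\ell/2\Big)\le e^{-\ell^{2-\alpha}/16}.
$$

*Proof.* In the Edwards–Sokal coupling the spins are constant on clusters. The edge configuration dominates independent percolation with probabilities $\tanh(\beta|i-j|^{-\alpha})\ge1-e^{-\beta|i-j|^{-\alpha}}$; see [11, Chapters 1 and 3]. So it suffices to bound the probability that this percolation has no cluster with at least $3\ell/4$ sites.

For a dyadic interval $Q$ of length $2^j$, choose a largest cluster formed by the edges inside $Q$, using only those edges, and let $\chi(Q)$ be its size. Put
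$$
\delta\equiv\tfrac13\min\{\alpha-1,2-\alpha\},\qquad\varepsilon_j\equiv\varepsilon\big(2^{-\delta j}+2^{-\delta(k-j)}\big),
$$
where $\varepsilon=\varepsilon(\alpha)$ is so small that $\sum_{j=1}^k\varepsilon_j\le1/2$ for every $k$.

Call a half $Q'$ of $Q$ *thin* if $\chi(Q')<\varepsilon_j|Q'|$. Say that $Q$ *fails* if neither half is thin and no open edge joins their chosen clusters. Given the edges inside all dyadic intervals of length $2^{j-1}$, those of length $2^j$ fail independently, each with probability at most
$$
q_j\equiv\exp\big(-\tfrac\beta4\varepsilon_j^22^{j(2-\alpha)}\big).
$$

Let $Z(Q)$ be the sum of the lengths of all failed dyadic subintervals of $Q$, including $Q$ itself. We claim that
$$
|Q|-\chi(Q)\le a_jZ(Q),\qquad a_j\equiv\prod_{i=1}^j(1-\varepsilon_i)^{-1}\le2 .
$$
This is clear if $j=0$ or if $Q$ fails. If the two chosen clusters are joined, it follows by adding the bounds for the halves. In the remaining case some half $Q'$ is thin, and induction gives $(1-\varepsilon_j)|Q'|\le a_{j-1}Z(Q')$. So $|Q'|\le a_jZ(Q')$, and we add the bound for the other half.

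Thus we need only bound $\operatorname{Prob}(Z>\ell/8)$, where $Z\equiv Z([1,\ell])$. Let $\lambda\equiv\ell^{1-\alpha}$. Then
$$
\lambda2^j=2^{j(2-\alpha)}2^{-(k-j)(\alpha-1)}\le\varepsilon^{-2}\varepsilon_j^22^{j(2-\alpha)}.
$$
For $\beta\ge8\varepsilon^{-2}$ this gives
$$
\sum_{j=1}^kq_je^{\lambda2^j}\le\sum_{j\ge1}\exp\big(-\tfrac\beta8\varepsilon^22^{j(2-\alpha)/3}\big),
$$
which is at most $1/16$ when $\beta$ is large. Integrating one scale at a time, starting from the largest, and using $e^y-1\le ye^y$, we find
$$
E\,e^{\lambda Z}\le\prod_{j=1}^k\big(1+q_j(e^{\lambda2^j}-1)\big)^{\ell2^{-j}}\le e^{\lambda\ell/16}.
$$
By Markov's inequality, $\operatorname{Prob}(Z>\ell/8)\le e^{-\lambda\ell/16}$. ∎

## B. References

[1] S. Aida: Uniform positivity improving property, Sobolev inequalities, and spectral gaps. *J. Funct. Anal.* **158** (1998), 152–185.

[2] R. Bauerschmidt and T. Bodineau: A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* **276** (2019), 2582–2588.

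[3] N. Berger, C. Kenyon, E. Mossel and Y. Peres: Glauber dynamics on trees and hyperbolic graphs. *Probab. Theory Related Fields* **131** (2005), 311–340.

[4] L. Bertini, N. Cancrini and F. Cesi: The spectral gap for a Glauber-type dynamics in a continuous gas. *Ann. Inst. H. Poincaré Probab. Statist.* **38** (2002), 91–108.

[5] M. Campanino, E. Olivieri and A. C. D. van Enter: One-dimensional spin glasses with potential decay $1/r^{1+\epsilon}$. Absence of phase transitions and cluster properties. *Comm. Math. Phys.* **108** (1987), 241–255.

[6] F. Cesi, C. Maes and F. Martinelli: Relaxation of disordered magnets in the Griffiths' regime. *Comm. Math. Phys.* **188** (1997), 135–173.

[7] L. Chayes, J. Machta and O. Redner: Graphical representations for Ising systems in external fields. *J. Statist. Phys.* **93** (1998), 17–32.

[8] P. Diaconis and L. Saloff-Coste: Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6** (1996), 695–750.

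[9] R. G. Edwards and A. D. Sokal: Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. *Phys. Rev. D* **38** (1988), 2009–2012.

[10] R. Eldan, F. Koehler and O. Zeitouni: A spectral condition for spectral gap: fast mixing in high-temperature Ising models. *Probab. Theory Related Fields* **182** (2022), 1035–1051.

[11] G. Grimmett: *The Random-Cluster Model*. Springer (2006).

[12] K. M. Khanin: Absence of phase transitions in one-dimensional long-range spin systems with random Hamiltonian. *Teoret. Mat. Fiz.* **43** (1980), 253–260.

[13] G. Kotliar, P. W. Anderson and D. L. Stein: One-dimensional spin-glass model with long-range random interactions. *Phys. Rev. B* **27** (1983), 602–605.

[14] F. Martinelli: Lectures on Glauber dynamics for discrete spin models. Lecture Notes in Math. **1717** (1999), 93–191. Springer.

[15] C. Monthus and T. Garel: Scaling of the largest dynamical barrier in the one-dimensional long-range Ising spin-glass. arXiv:1309.2154.

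[16] C. M. Newman and L. S. Schulman: One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. *Comm. Math. Phys.* **104** (1986), 547–571.

[17] N. Read: Triviality of the ground-state metastate in long-range Ising spin glasses in one dimension. arXiv:1709.05270.

[18] O. S. Rothaus: Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities. *J. Funct. Anal.* **64** (1985), 296–313.

[19] R. Vershynin: *High-Dimensional Probability*. Cambridge University Press (2018).

[20] B. Zegarlinski: Strong decay to equilibrium in one-dimensional random spin systems. *J. Statist. Phys.* **77** (1994), 717–732.
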